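\documentclass[preprint,eqsecnum,nofootinbib,amsmath,amssymb,tightenlines]{revtex4}

\newcommand{\heq}{\mathrel{\widehat{=}}}
\newcommand{\Lie}{\pounds}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\man}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\rd}{{\rm d}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\SW}{S_{\rm W}}
\newcommand{\half}{\tfrac{1}{2}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{General couplings of gravity and matter and isolated horizons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first law for weakly isolated horizons is extended from non-minimally coupled scalar fields to all gauge invariant first order Lagrangians, with arbitrary dependence on curvature, torsion and matter, in any dimension $n\ge3$. The treatment is exact in the couplings and needs no symmetry. The boundary condition is that the arguments of the Lagrangian have no components of positive boost weight. For metric theories with an arbitrary function of the Riemann tensor we prove more. The standard conditions for a non-extremal isolated horizon suffice, although they do not force the Wald entropy $\SW$ to be constant. The first law then holds exactly with the conserved quantity $\SW-\dot S_{\rm W}/\kappa$. Weak isolation is enough in $f(R)$, quadratic and Lovelock gravity and, for four dimensional black holes of spherical topology, for any function of the Weyl tensor.
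\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

Weakly isolated horizons \cite{afk,abl} describe black holes that are in equilibrium in a space-time which need not be stationary. They are defined by conditions on a single null surface, and these conditions lead to an action principle, a Hamiltonian framework and a first law,
\be \label{intro1}
\delta E_\Delta=\frac{\kappa}{2\pi}\,\delta S+\Omega\,\delta J .
\ee
(We set $\hbar=1$.) For minimally coupled matter, $S$ is the area divided by $4G$. Ashtekar, Corichi and Sudarsky \cite{acs} considered a scalar field coupled through $f(\phi)R/16\pi G$ in four dimensions. They required $\phi$ to be constant along the horizon generators and obtained (\ref{intro1}) with
\be \label{intro2}
S=\frac{1}{4G}\oint f(\phi)\,\epsilon_C ,
\ee
where $\epsilon_C$ is the area form of a cross-section. This agrees with the Noether charge entropy of Killing horizons \cite{wald,jkm,iw}. However, as they pointed out, the Killing horizon results hold for a very large class of theories, while theirs concerns one type of coupling.

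Since then the isolated horizon first law has been established in higher dimensional general relativity \cite{klp}, in scalar-tensor theories with an Immirzi term \cite{sm}, and for non-rotating horizons in Gauss-Bonnet \cite{lb} and, with a further restriction, Lovelock gravity \cite{bn}. In general relativity, axi-symmetry and even equilibrium have been dispensed with \cite{akkl,aps}. All these theories have second order field equations. The results for general Lagrangians, on the other hand, still rest on a bifurcate Killing horizon. This is so for theories with frames, independent connections and gauge fields \cite{jm,prabhu,forms}. It is also so for the dynamical entropy of Hollands, Wald and Zhang \cite{hwz,vy}, which is defined for perturbations of such a horizon.

Can the general results be freed from this assumption? There are two obstacles. First, an isolated horizon has no bifurcation surface, on which the unwanted terms in the Noether charge would vanish. Second, a general theory has extra degrees of freedom. At finite coupling the usual boundary conditions need not freeze them, and the Wald entropy can change along a horizon whose area is constant.

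In this paper we address both, without expanding in the couplings or about a stationary solution. There are two main results.

1. The first law holds for \emph{every} gauge invariant first order Lagrangian, provided its arguments have no components of positive boost weight on the horizon. For the theory of \cite{acs} this follows from the boundary conditions used there, and the entropy is (\ref{intro2}). The class includes theories with propagating torsion and non-metricity and, through auxiliary fields, all the Lagrangians of \cite{iw}. For the latter the condition involves an explicit, finite number of derivatives at the horizon.

2. For metric theories whose Lagrangian is an \emph{arbitrary} function of the Riemann tensor, scalar fields, their gradients and gauge field strengths, the standard isolated horizon conditions already suffice when $\kappa\neq0$. The entropy is then in general not the Wald entropy $\SW$, but
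\be \label{Sdyn}
S=\SW-\frac{1}{\kappa}\,\frac{\rd \SW}{\rd v},
\ee
where $\ell=\partial/\partial v$ is the null normal. For a large subclass, weak isolation is enough. Expression (\ref{Sdyn}) was proposed in perturbation theory in \cite{hwz}; we show that here it is exactly conserved and obeys an exact first law.

Section \ref{s2} introduces the theories and section \ref{s3} the boundary conditions. The first result is proved in section \ref{s4} and the second in section \ref{s5}. As in \cite{iw}, suitable fall-off at infinity is assumed throughout; our concern is the horizon.

\section{General couplings in the first order formalism}
\label{s2}

Let $\man$ be an oriented manifold of dimension $n\ge3$. The fields are a co-frame $e^I$ with dual frame $E_I$, a Lorentz connection $A^{IJ}$, a connection $\cA$ for a compact gauge group, and a collection $\Phi$ of zero forms. The latter take values in a finite dimensional representation of the Lorentz (or spin) group and the gauge group; tensor fields are described by their frame components. Let $T^I=De^I$ be the torsion and $F^{IJ}$, $\cF$ the two curvatures, and set
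\be \label{X}
X=\big(T^I{}_{KL},\;F^{IJ}{}_{KL},\;\cF_{KL},\;\Phi,\;D_K\Phi\big).
\ee
Here $D_K\Phi$ is listed only for those multiplets that occur differentiated in the action. We consider Lagrangian $n$-forms of two types,
\be \label{L}
\hbox{I:}\quad L=\Lag(X)\,\epsilon,\qquad\qquad
\hbox{II:}\quad L=\Lag(X)\,\epsilon+T^I\wedge\lambda_I ,
\ee
where $\epsilon$ is the volume form and $\Lag$ is any smooth function invariant under gauge and proper Lorentz transformations.\footnote{It is enough that $\Lag$ be smooth on an open set defined by strict inequalities among invariants of $X$, such as $f(\phi)>0$.} In type II the multiplier $\lambda_I$ removes the torsion, so that we have a metric theory.

We write $\epsilon_K=E_K\cdot\epsilon$ and $\epsilon_{KL}=E_L\cdot\epsilon_K$, where the dot denotes contraction. Then
\be \label{eeps}
e^M\wedge\epsilon_{KL}=\delta^M_L\,\epsilon_K-\delta^M_K\,\epsilon_L .
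\ee
Components of $(n-1)$-forms and $(n-2)$-forms are defined by $Z=Z^K\epsilon_K$ and $Z=\half Z^{KL}\epsilon_{KL}$.

Following the standard treatment of gauge theories of gravity \cite{hehl}, regard $L$ as a function of differential forms and write
\begin{align} \label{dL}
\delta L={}&\delta e^I\wedge\Sigma_I+\delta T^I\wedge H_I+\half\delta F^{IJ}\wedge H_{IJ}+\delta\cF\wedge\cH\nonumber\\
&+\delta\Phi\,\Xi+\delta(D\Phi)\wedge\Pi+T^I\wedge\delta\lambda_I ,
\end{align}
with gauge and multiplet indices contracted. Integration by parts gives the symplectic potential
\be \label{Theta}
\Theta(\delta)=\delta e^I\wedge H_I+\half\delta A^{IJ}\wedge H_{IJ}+\delta\cA\wedge\cH+\delta\Phi\,\Pi .
\ee
The equations of motion of the two connections are
\be \label{eom}
DH_{IJ}+e_J\wedge H_I-e_I\wedge H_J+\tau_{IJ}=0,\qquad D\cH+j=0 .
\ee
The currents $\tau_{IJ}$ and $j$ are obtained by acting on $\Phi$ with the Lorentz and gauge generators and contracting with $\Pi$.

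The following observation will be used repeatedly. \emph{The components of $H_{IJ},\cH,\Pi,\tau_{IJ}$ and $j$ are smooth covariant functions of $X$. In type I, so are those of $H_I$.} In type II, $H_I$ contains the multiplier.

Next, let $t$ be a vector field on $\man$ together with a lift to the principal bundle. The variation $\delta_t=\Lie_t$ and the contractions $t\cdot A$ and $t\cdot\cA$ refer to this lift, so gauge transformations are included. By covariance, $t\cdot L$ is given by (\ref{dL}) with each variation replaced by contraction with $t$. Using $\Lie_te=t\cdot T+D(t\cdot e)-(t\cdot A)e$, $\Lie_tA=t\cdot F+D(t\cdot A)$ and their analogs for $\cA$ and $\Phi$, one finds that on solutions
\be \label{noether}
\Theta(\delta_t)-t\cdot L=\rd Q_t,\qquad
Q_t=(t\cdot e^I)H_I+\half(t\cdot A^{IJ})H_{IJ}+(t\cdot\cA)\cH .
\ee
Let $\dd$ be the exterior derivative on the space of fields, so that $\dd\Theta$ is the symplectic current. Varying (\ref{noether}) at fixed $t$ along a linearized solution gives the standard identity \cite{iw,prabhu}
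\be \label{fund}
\dd\Theta(\delta,\delta_t)=\rd\big[\delta Q_t-t\cdot\Theta(\delta)\big].
\ee

We close with two remarks on the scope of type I.

1. It contains the first order action of \cite{acs},
\be \label{acsL}
\Lag=\frac{f(\phi)}{16\pi G}\,F^{IJ}{}_{IJ}-\half K(\phi)\,D_I\phi\,D^I\phi-V(\phi),
\ee
and all Poincar\'e gauge theories. It also contains metric-affine theories, since a general affine connection is a Lorentz connection plus a tensor, which we include in $\Phi$.

2. A metric theory whose Lagrangian $\Lag_0$ depends on the Riemann tensor and its first $k$ covariant derivatives can be written in type I form using auxiliary fields, as in \cite{brown}:
\be \label{aux}
\Lag=\Lag_0(r_0,\dots,r_k)+p_0\cdot(F-r_0)+\sum_{m=1}^kp_m\cdot(Dr_{m-1}-r_m)+\mu\cdot T .
\ee
Here $r_0$ and $p_0$ have the symmetries of the Riemann tensor, and $r_m,p_m,\mu$ are all counted in $\Phi$. Up to $k$ derivatives of matter fields and field strengths are handled in the same way. The field equations give $T=0$, $r_m=\nabla^m{\rm Riem}$, $p_k=\partial\Lag_0/\partial r_k$ and
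$$p_m=\partial\Lag_0/\partial r_m-\nabla\cdot p_{m+1}.$$
Thus $p_0$ is the functional derivative of $\Lag_0$ with respect to the Riemann tensor and contains at most $2k$ derivatives of it. The first of (\ref{eom}) then determines $\mu$ algebraically from $\nabla p_0$ and the currents. Hence, on solutions, \emph{$X$ is a covariant function of the curvatures, the matter fields and their first $2k+1$ derivatives.}

\section{Boundary conditions and action principle}
\label{s3}

Let $\Delta$ be a null hypersurface which is the product of an interval, along the generators, with a compact, connected, oriented manifold $C$ without boundary. On $\Delta$ we use null frames $(E_+,E_-,E_i)$, with $\eta_{+-}=-1$ and $\eta_{ij}=\delta_{ij}$, in which $E_+$ is a future directed null normal $\ell$.

Under the boost $E_\pm\to e^{\pm s}E_\pm$, a component of \emph{weight} $w$ is multiplied by $e^{ws}$. Each lower $+$ or upper $-$ index contributes $1$ to the weight, and each lower $-$ or upper $+$ index contributes $-1$. Spinor components have half-integer weights. We call a field \emph{aligned} if all its components of positive weight vanish. This property depends only on the direction of $\ell$. The notion comes from the algebraic classification of tensors \cite{mcpp}; its relevance to horizons is discussed in \cite{cm}, and boost weights are a standard tool for Killing horizons \cite{iw,wall,bbdk}.

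We need one fact, which follows from the boost limit used, e.g., in \cite{hervik}: \emph{a smooth covariant function $Z(X)$ of aligned fields is aligned.} Indeed, let $b_s$ denote the boost. If $X$ is aligned, $b_sX$ converges as $s\to\infty$ to the weight zero part of $X$. Hence a component $Z_w(b_sX)=e^{ws}Z_w(X)$ remains bounded, which forces $Z_w(X)=0$ for $w>0$.

We will say that $\Delta$ is a \emph{non-expanding horizon} of the theory (\ref{L}) if:\\
i) its degenerate metric $q$ satisfies $\Lie_\ell\,q=0$;\\
ii) the fields $X$ of (\ref{X}) are aligned on $\Delta$; and\\
iii) the field equations hold on $\Delta$.\\
No condition is placed on $\lambda_I$. For a scalar field, ii) says that $D_\ell\phi=0$, which is the condition introduced in \cite{acs}.

Choose $v$ so that $\ell=\partial/\partial v$, and denote its level sets by $C_v$. Because of i), we can take the $E_i$ to be tangent to the $C_v$ and Lie dragged by $\ell$. Writing $\heq$ for equality after pull-back to $\Delta$, we then have
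\be \label{gauge}
e^-\heq0,\qquad e^+\heq\rd v,\qquad \ell\cdot e^i\heq0,\qquad\Lie_\ell\,e^i\heq0,\qquad\ell\cdot\cA\heq0 ,
\ee
where the last equation is a choice of gauge along the generators.

The torsion components $T^-{}_{+j}$, $T^-{}_{ij}$ and $T^i{}_{+j}$ have positive weight, and so vanish. The vanishing of the first two says that $A^i{}_+\wedge e^i\heq0$, so $A^i{}_+\heq k_{ij}e^j$ with $k_{ij}$ symmetric. The vanishing of the third says that $\ell\cdot A_{ij}\heq k_{ij}$, whose left side is antisymmetric. Therefore
\be \label{conn}
A^i{}_+\heq0,\qquad\ell\cdot A^{ij}\heq0,\qquad D\ell\heq\omega\,\ell,
\ee
where $\omega$ is the pull-back of $A^+{}_+=-A^{+-}$. It follows that $F^+{}_+\heq\rd\omega$, and alignment of $F$ gives $\ell\cdot\rd\omega\heq0$. The surface gravity $\kappa=\ell\cdot\omega$ thus satisfies $\rd\kappa\heq\Lie_\ell\,\omega$.

As usual, $\Delta$ with its normal $\ell$ (given up to a constant factor) is called \emph{weakly isolated} if $\Lie_\ell\,\omega\heq0$. Then $\kappa$ is constant, which is the zeroth law.

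When the torsion vanishes, alignment of $F$ is a familiar condition. By (\ref{conn}), $R_{+i+j}=R_{+ijk}=0$. The only other components of positive weight are $R_{+-+i}$, which then equal the Ricci components $R_{+i}$. So the Riemann tensor is aligned exactly when $R_{ab}\ell^b\propto\ell_a$. This is the condition used to define non-expanding horizons in \cite{akkl,aps}.

Let us now evaluate $\Theta$ on $\Delta$. Orient $C$ by $\epsilon=e^-\wedge e^+\wedge\epsilon_C$. Then
\be \label{pull}
Z^K\epsilon_K\heq Z^-\,\rd v\wedge\epsilon_C,\qquad
\half Z^{KL}\epsilon_{KL}\heq Z^{-+}\epsilon_C-Z^{-i}\,\rd v\wedge(E_i\cdot\epsilon_C).
\ee
For an aligned form whose \emph{internal} indices have weight $w$, this gives two rules:\\
(A) an $(n-1)$-form pulls back to zero if $w\ge0$;\\
(B) an $(n-2)$-form pulls back to zero if $w>0$, and to a multiple of $\epsilon_C$ if $w=0$.\\
By the observation of section \ref{s2}, these rules apply to $H_{IJ},\cH,\Pi,\tau_{IJ},j$ and, in type I, to $H_I$.

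Fix $\Delta$, $v$ and the internal null frame. A \emph{history} is a set of fields for which $\Delta$ is weakly isolated and (\ref{gauge}) holds. Consider the terms of (\ref{Theta}) for a variation among histories.

The components of $\delta\Phi$ have weight $\le0$. They multiply components of $\Pi$ with $w\ge0$, so this term vanishes by (A). In the Lorentz term, $\delta A^{-i}\heq0$ by (\ref{conn}), and $H_{+i}\heq0$ by (B). The forms $H_{ij}$ and $\cH$ pull back to multiples of $\epsilon_C$, while $\delta A^{ij}$ and $\delta\cA$ have no $\rd v$ component, so their products vanish. What remains of the connection terms is $\delta\omega\wedge H_{-+}$, and $H_{-+}$ also pulls back to a multiple of $\epsilon_C$. Finally, $\delta e^\pm\heq0$ and $\ell\cdot\delta e^i\heq0$. We conclude that
\be \label{ThetaD}
\Theta(\delta)\heq\rd v\wedge\big(\delta\kappa\;H_{-+}+\sigma_{ij}h_{ij}\,\epsilon_C\big),\qquad
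\sigma_{ij}:=H_i{}^{-j},\quad h_{ij}:=\delta e^i(E_j).
\ee
Note that $h_{ij}$ is independent of $v$ and that $2h_{(ij)}=\delta q_{ij}$. The quantity $\sigma_{ij}$ has weight one, so \emph{in type I it vanishes}.

In the variational principle, $\man$ is bounded by $\Delta$, by two partial Cauchy surfaces on which the fields are fixed, and by infinity. Since $\kappa$ and $e^i$ do not depend on $v$, their variations then vanish on all of $\Delta$, and so does (\ref{ThetaD}). Thus, for both types, the action is differentiable with no surface term at the horizon.

\section{Phase space and the first law}
\label{s4}

The phase space $\Gamma$ consists of the histories that solve the field equations. At infinity we make the assumptions of \cite{iw}: the symplectic current is integrable on partial Cauchy surfaces, its flux vanishes, and for the vector fields $t$ considered below the surface integral of $\delta Q_t-t\cdot\Theta$ is the variation of a function $E^t_\infty$.

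Define
\be \label{SW}
\SW(v)=2\pi\oint_{C_v}H_{-+},\qquad W_v(\delta)=\oint_{C_v}\sigma_{ij}h_{ij}\,\epsilon_C .
\ee
By (\ref{ThetaD}), the flux of the symplectic potential across $C_v$ is
\be \label{theta}
\theta_v(\delta):=\oint_{C_v}\ell\cdot\Theta(\delta)=\frac{\SW}{2\pi}\,\delta\kappa+W_v(\delta).
\ee

We first collect the conservation laws. Pull back the $(-+)$ component of the first equation in (\ref{eom}). The terms containing $\omega$ cancel, the other connection terms vanish by (\ref{conn}) and (B), and $\tau_{-+}\heq0$ by (A). This leaves
\be \label{ds}
\rd H_{-+}+\rd v\wedge H_+\heq0 .
\ee
Since $Q_\ell\heq\kappa H_{-+}+H_+$, we obtain, with a dot for $\rd/\rd v$,
\be \label{Ql}
\oint_{C_v}Q_\ell=\frac{1}{2\pi}\big(\kappa\SW-\dot S_{\rm W}\big).
\ee
Similarly, for a central generator $z$ of the gauge group, the second equation in (\ref{eom}) and (A) show that the charge $\cQ=-\oint_{C_v}z\cdot\cH$ is independent of $v$.

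Let $\xi$ be any vector field on $\Delta$ which is tangent to the $C_v$ and commutes with $\ell$. We lift it to the bundles in a $v$-independent way that preserves the internal vectors labeled $\pm$. Then $\delta_\xi$, like $\delta_\ell$, preserves the boundary and gauge conditions, and both annihilate $\kappa$. Also $\delta_\ell e^i\heq0$, and $t\cdot L\heq0$ whenever $t$ is tangent to $\Delta$. Hence (\ref{noether}) and (\ref{theta}) give
\be \label{cons}
\frac{\rd}{\rd v}\oint_{C_v}Q_\ell=0,\qquad\frac{\rd}{\rd v}\oint_{C_v}Q_\xi=W_v(\delta_\xi).
\ee

Fix one such field $\varphi$ to represent rotations. The evolution vector fields are those which tend to a time translation at infinity and on $\Delta$ have the form
\be \label{t}
t=B_{(t)}\,\ell-\Omega_{(t)}\,\varphi-\cV_{(t)}\,z .
\ee
The last term is a gauge transformation; there is one for each central generator. The coefficients are constant on $\Delta$ but may vary over $\Gamma$, as in \cite{abl,acs}. We set $\kappa_{(t)}=B_{(t)}\kappa$.

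The rest of the argument is the same for both types of theory. Suppose that we can find a gauge and diffeomorphism invariant horizon quantity $S$, independent of $v$, and 1-forms $\beta_v$ on $\Gamma$, such that
\be \label{hyp}
\oint_{C_v}Q_\ell=\frac{\kappa S}{2\pi},\qquad
\theta_v=\frac{S}{2\pi}\,\dd\kappa+\frac{\rd\beta_v}{\rd v}.
\ee
Suppose also that $\beta_v$ is covariant, in the sense that
\be \label{cov}
\LL_{\delta_\ell}\beta_v=\frac{\rd\beta_v}{\rd v},\qquad
\LL_{\delta_\varphi}\beta_v=\LL_{\delta_z}\beta_v=0,\qquad
\beta_v(\delta_\ell)=\beta_v(\delta_z)=0,
\ee
where $\LL$ is the Lie derivative on $\Gamma$.

Let $M_v$ be a partial Cauchy surface meeting $\Delta$ in $C_v$. The symplectic current is closed, so the $v$-derivative of $\int_{M_v}\dd\Theta$ is $-\dd\theta_v$. By (\ref{hyp}), the 2-form
\be \label{sym}
\mathbf{\Omega}=\int_{M_v}\dd\Theta+\frac{v}{2\pi}\,\dd S\wedge\dd\kappa+\dd\beta_v
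\ee
is independent of the surface. This is our symplectic structure. Its second term corresponds to the surface term of \cite{afk,acs}, in which $\kappa v$ is the potential for surface gravity. By (\ref{cons}) and (\ref{hyp}), the angular momentum
\be \label{J}
J=-\oint_{C_v}Q_\varphi+\beta_v(\delta_\varphi)
\ee
is also independent of $v$.

Now contract (\ref{sym}) with $\delta$ and $\delta_t$. The result is linear in $t$ at each point of $\Gamma$, so the coefficients in (\ref{t}) are not varied. By (\ref{fund}), the bulk term contributes
\be \label{bulk}
\delta E^t_\infty-B_{(t)}\Big[\delta\oint Q_\ell-\theta_v(\delta)\Big]+\Omega_{(t)}\,\delta\oint Q_\varphi-\cV_{(t)}\,\delta\cQ .
\ee
The second term of (\ref{sym}) contributes nothing, because $\delta_tS=\delta_t\kappa=0$. For the third, we use the Cartan identity $\dd\beta(\delta,Y)=\delta[\beta(Y)]-(\LL_Y\beta)(\delta)$ with $Y=\delta_\ell,\delta_\varphi,\delta_z$. By (\ref{cov}), it contributes
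\be \label{corner}
-B_{(t)}\,\frac{\rd\beta_v}{\rd v}(\delta)-\Omega_{(t)}\,\delta\big[\beta_v(\delta_\varphi)\big].
\ee
On adding (\ref{bulk}) and (\ref{corner}) and using (\ref{hyp}), the terms in $\rd\beta_v/\rd v$ and $\delta\kappa$ cancel:
\be \label{main}
\mathbf{\Omega}(\delta,\delta_t)=\delta E^t_\infty-\frac{\kappa_{(t)}}{2\pi}\,\delta S-\Omega_{(t)}\,\delta J-\cV_{(t)}\,\delta\cQ .
\ee
Consequently, $\delta_t$ is Hamiltonian precisely when there is a function $E^t_\Delta$ on $\Gamma$ with
\be \label{1law}
\delta E^t_\Delta=\frac{\kappa_{(t)}}{2\pi}\,\delta S+\Omega_{(t)}\,\delta J+\cV_{(t)}\,\delta\cQ ,
\ee
and the Hamiltonian is then $E^t_\infty-E^t_\Delta$. Where $\kappa\neq0$, any function $E(S,J,\cQ)$ supplies such a $t$: one takes $\kappa_{(t)}/2\pi$, $\Omega_{(t)}$ and $\cV_{(t)}$ to be its partial derivatives.

In type I, $H_I$ is aligned. Hence $W_v=0$ and, by (B), $H_+\heq0$, so that (\ref{ds}) makes $\SW$ constant. Thus (\ref{hyp}) and (\ref{cov}) hold with $S=\SW$ and $\beta_v=0$. We have proved:

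\medskip
\noindent\textbf{Result 1.} \emph{In every theory of type I, the quantities
\be \label{res1}
S=2\pi\oint_{C_v}H_{-+},\qquad J=-\oint_{C_v}Q_\varphi
\ee
are constant along a weakly isolated horizon, and the symplectic structure (\ref{sym}) with $\beta_v=0$ is conserved. Evolution along (\ref{t}) is Hamiltonian if and only if the first law (\ref{1law}) holds.}
\medskip

We add some remarks.

i) For (\ref{acsL}) with $f>0$, the torsion is proportional to $e^I\wedge\rd\ln f$ and $F$ is the curvature of the metric $fg_{ab}$. The horizons of \cite{acs} have $\Lie_\ell\,\phi=0$ and are weakly isolated horizons of Einstein's theory for this metric, so $X$ is aligned. Here $H_I=0$ and $H_{IJ}=f\epsilon_{IJ}/8\pi G$. Thus (\ref{res1}) reduces to (\ref{intro2}) and to $J=-\oint(\varphi\cdot\omega)f\epsilon_C/8\pi G$, as in \cite{acs}.

ii) For (\ref{aux}), $H_{IJ}=2p_{0\,IJ}{}^{KL}\epsilon_{KL}$, so $S=-8\pi\oint p_{0\,+-+-}\,\epsilon_C$. This is the entropy formula of \cite{iw}. By remark 2 of section \ref{s2}, \emph{every diffeomorphism covariant metric theory with at most $k$ derivatives of curvature and matter in its Lagrangian obeys (\ref{1law}), provided the curvatures, the matter fields and their first $2k+1$ derivatives are aligned on $\Delta$.}

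iii) These conditions hold on any bifurcate Killing horizon. In a frame that is regular at the bifurcation surface, a component of weight $w$ of an invariant field behaves as $V^{-w}$, where $V$ is the affine parameter. It must therefore vanish if $w>0$. However, our conditions concern only finitely many derivatives at $\Delta$ and say nothing about the exterior.

iv) We have not assumed that $\varphi$ is a symmetry of the horizon, nor that $\kappa\neq0$.

\section{Metric theories with the standard boundary conditions}
\label{s5}

Let us now take a theory of type II, with
\be \label{fR}
\Lag=\Lag(R_{IJKL},\,\cF_{KL},\,\phi,\,D_K\phi),
\ee
where $\phi$ is any collection of scalar fields. (Off shell, $R_{IJKL}$ is the part of $F_{IJKL}$ with the symmetries of the Riemann tensor.) The field equations are generically of fourth order. Remark ii) above would require the derivative of the Riemann tensor to be aligned. We now drop this requirement. The conditions of section \ref{s3} are then just the standard ones,
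\be \label{std}
\Lie_\ell\,q=0,\qquad R_{ab}\ell^b\propto\ell_a,\qquad\Lie_\ell\,\omega\heq0,\qquad\ell\cdot\cF\heq0,\qquad D_\ell\phi=0 .
\ee
We assume throughout this section that $\kappa\neq0$.

Let $P^{IJKL}=\partial\Lag/\partial R_{IJKL}$. Then $H_{IJ}=2P_{IJ}{}^{KL}\epsilon_{KL}$, and $\SW=-8\pi\oint P_{+-+-}\,\epsilon_C$ is the Wald entropy. Now $H_I=\lambda_I$ need not be aligned, so $\SW$ need not be constant. Nonetheless, (\ref{Ql}) and (\ref{cons}) show that
\be \label{SU}
S=\SW-U,\qquad U:=\dot S_{\rm W}/\kappa,
\ee
is constant, and that $\oint Q_\ell=\kappa S/2\pi$. It follows that $\dot U=\kappa U$. Suppose that we can find 1-forms $\gamma_v$ which satisfy (\ref{cov}) and $\rd\gamma_v/\rd v=W_v$. Then, by (\ref{theta}), conditions (\ref{hyp}) and (\ref{cov}) hold with
\be \label{beta}
\beta_v=\frac{U}{2\pi\kappa}\,\dd\kappa+\gamma_v .
\ee
The task is therefore to write $W_v$ as a total derivative.

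We begin by computing $\sigma_{ij}$. Scalars carry no spin, so $\tau_{IJ}=0$. Using (\ref{eeps}), the first equation of (\ref{eom}) becomes
$$4\nabla^LP_{IJKL}+\lambda_{IKJ}-\lambda_{JKI}=0 .$$
Since $P_{[IJK]L}=0$, its unique solution is $\lambda_{IKL}=-4\nabla^MP_{KLIM}$. Hence
\be \label{sig1}
\sigma_{ij}=-\lambda_{i+j}=4\big(\nabla_-P_{+i+j}+\nabla_+P_{+j-i}+\nabla_kP_{+jik}\big).
\ee

By (\ref{conn}), the pulled back connection never raises the weight, and along $\ell$ it contains no rotation. Thus, for a gauge invariant aligned tensor, derivatives tangent to $\Delta$ vanish on components of positive weight, and $\nabla_+$ acts as $\partial_v$ on components of weight zero. The last term of (\ref{sig1}) therefore vanishes and the second is $\partial_vP_{+j-i}$.

The first term is a transverse derivative, for which we use the chain rule,
$$\nabla_-P_{+i+j}=\sum_\alpha\frac{\partial P_{+i+j}}{\partial X_\alpha}\,D_-X_\alpha ,$$
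where $\alpha$ runs over the independent components of $X$. The Jacobian is a covariant function of $X$ and so is aligned. Its component in this sum has weight $2-w(\alpha)$, so only arguments of weight at least two contribute. The only such arguments in (\ref{fR}) are the $R_{+k+l}$. For these, the Bianchi identity reads
$$\nabla_-R_{+k+l}=\nabla_+R_{+k-l}-\nabla_lR_{+k-+}=\partial_vR_{+k-l}.$$
Let $Y_{kl}$ be the symmetric part of $R_{+k-l}$. We arrive at the key formula
\be \label{sig2}
\sigma_{ij}=4\,\partial_vP_{+j-i}+4M_{ij}{}^{kl}\,\partial_vY_{kl},\qquad
M_{ij}{}^{kl}:=\frac{\partial P_{+i+j}}{\partial R_{+k+l}} .
\ee
Since $h_{ij}$ and $\epsilon_C$ are independent of $v$, the first term always contributes a total derivative to $W_v$. There are three situations in which the second does too.

(a) \emph{The horizon is isolated.} By definition \cite{abl}, this means that $[\Lie_\ell,\mathcal{D}]=0$, where $\mathcal{D}$ is the connection induced on $\Delta$. The curvature $\mathcal{R}$ of $\mathcal{D}$ is then Lie dragged by $\ell$. But $R_{+k-l}=-\rd v\big(\mathcal{R}(\ell,E_k)E_l\big)$, and $\rd v$, $\ell$ and the $E_k$ are Lie dragged as well. Hence $\partial_vY_{kl}=0$, whatever the Lagrangian, and we set
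\be \label{ga}
\gamma_v(\delta)=4\oint_{C_v}P_{+j-i}\,h_{ij}\,\epsilon_C .
\ee

(b) \emph{The horizon is weakly isolated and $\partial_vM_{ij}{}^{kl}=0$.} We set
\be \label{gb}
\gamma_v(\delta)=4\oint_{C_v}\big(P_{+j-i}+M_{ij}{}^{kl}Y_{kl}\big)h_{ij}\,\epsilon_C .
\ee

(c) \emph{The horizon is weakly isolated, $n=4$, $C=S^2$, and the trace $M_{ii}{}^{kl}$ is independent of $v$.} A 2-sphere has no holomorphic quadratic differentials, that is, no transverse trace-free tensors. Therefore every variation of the metric has the form
$$\delta q=\Lie_\xi\,q+2\nu q$$
for a vector field $\xi$ and a function $\nu$ on $C$. These are unique, and linear in $\delta q$, if we require $\xi$ to be $L^2$-orthogonal to the conformal Killing fields of $q$. Lift $\xi$ to the frames so that $h_{ij}(\delta_\xi)$ is symmetric, and lift it horizontally to the gauge bundle. Both lifts are independent of $v$, the second because $\Lie_\ell\cA\heq\ell\cdot\cF\heq0$. Then
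$$h_{ij}(\delta)=h_{ij}(\delta_\xi)+h_{[ij]}(\delta)+\nu\,\delta_{ij}.$$
By (\ref{cons}), the first term contributes the derivative of $\oint Q_\xi$ to $W_v$. The second drops out of the $M$ term in (\ref{sig2}), which is symmetric in $i$ and $j$. The third involves only the trace of $M$. We can therefore set
\be \label{gc}
\gamma_v(\delta)=\oint_{C_v}Q_\xi+4\oint_{C_v}\Big[P_{+j-i}\big(h_{[ij]}+\nu\,\delta_{ij}\big)+\nu\,M_{ii}{}^{kl}Y_{kl}\Big]\epsilon_C .
\ee

In each case $\rd\gamma_v/\rd v=W_v$. Each $\gamma_v$ is constructed covariantly from fields on $C_v$, with no explicit dependence on $v$, and vanishes when $h_{ij}=0$. Hence (\ref{cov}) holds and the argument of section \ref{s4} applies.

It remains to see which Lagrangians fall under (b) and (c). Since $M$ is linear in $\Lag$, we can examine terms one at a time.
\begin{itemize}
\item For any function of the scalar curvature and the matter arguments, $P_{+i+j}$ vanishes identically, so $M=0$.
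\item For a term linear in the Riemann tensor, with any dependence on matter, again $M=0$.
\item For a quadratic curvature invariant multiplied by a gauge invariant function of $\phi$, $M$ is a constant matrix times that function. The function is independent of $v$ by (\ref{std}).
\item For a Lovelock density multiplied by such a function, $M$ is proportional to the second derivative with respect to $R^{+i}{}_{-j}$ and $R^{-k}{}_{+l}$. These use up the values $\pm$ among both the upper and the lower antisymmetrized indices. So $M$ involves no curvature components other than $R_{ijkl}$. By (\ref{conn}) these form the curvature of $q$, which is independent of $v$.
\item For any function of the Weyl tensor, the scalar curvature and the matter arguments, $P$ is the sum of a trace-free tensor and a multiple of $\eta_{I[K}\eta_{L]J}$. Hence $P_{+i+i}=\eta^{KL}P_{+K+L}$ vanishes identically, and so does the trace of $M$.
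\end{itemize}
Sums of terms of the first four kinds satisfy (b). In four dimensions with $C=S^2$, sums of all five satisfy (c). To summarize:

\medskip
\noindent\textbf{Result 2.} \emph{In every metric theory (\ref{fR}), the quantity $S=\SW-\dot S_{\rm W}/\kappa$ is constant along any weakly isolated horizon with $\kappa\neq0$. Suppose in addition that one of the following holds:}\\
\emph{(a) $\Gamma$ is restricted to isolated horizons, the Lagrangian being arbitrary;}\\
\emph{(b) $\Lag$ is a sum of terms of the first four kinds listed above;}\\
\emph{(c) $n=4$, $C=S^2$ and $\Lag$ is a sum of terms of the five kinds.}\\
\emph{Then the symplectic structure (\ref{sym}) and the angular momentum (\ref{J}), with $\beta_v$ given by (\ref{beta}), are conserved. Evolution along (\ref{t}) is Hamiltonian if and only if the first law (\ref{1law}) holds with this entropy $S$.}
\medskip

Again, some remarks are in order.

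i) Since $\dot U=\kappa U$, the Wald entropy is a linear function of the affine parameter $V=e^{\kappa v}$, and $S=(1-V\partial_V)\SW$. This is the formula of \cite{hwz}. There it is written in terms of the Dong-Wall entropy, whose difference from $\SW$ contains the expansion and shear of $\ell$ as factors and vanishes on $\Delta$. Note that $S$ depends on the choice of $\ell$ when $U\neq0$: it is the value to which $\SW$ extrapolates at the zero of $\ell$.

ii) The case $U\neq0$ does occur. Take $\Lag=f(R)/16\pi G$ in four dimensions, in a range where $f''\neq0$ and $\chi=f'(R)>0$. The field equations are equivalent to Einstein's equations for $\bar g=\chi g$, coupled to the scalar field $(3/16\pi G)^{1/2}\ln\chi$ with a potential. For the spherical metric $\bar g=-2N\rd u\,\rd V+\bar r^2\rd\Omega^2$, the constraint on $u=0$ is
$$\partial_V\big(N^{-1}\partial_V\bar r\big)=-\tfrac34\,N^{-1}\,\bar r\,(\partial_V\ln\chi)^2 .$$
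It is solved by $N=\chi=\chi_0+bV$ and $\bar r^2=r_0^2\chi$, for constants $\chi_0,b,r_0$. Together with compatible data on a cone $V={\rm const}$, this defines a characteristic initial value problem, which has a smooth local solution \cite{rendall}. In the metric $g$, the surface $u=0$ has constant radius $r_0$ and affine parameter $V$. With $\ell=\kappa V\partial_V$ it satisfies (\ref{std}), and
$$\SW=\frac{\pi r_0^2}{G}\,(\chi_0+bV),\qquad S=\frac{\pi r_0^2}{G}\,\chi_0 .$$
Thus the Wald entropy of a weakly isolated horizon can depend on the cross-section. This horizon is covered by Result 2 but not by Result 1.

iii) For $16\pi G\,\Lag=R+c_1R^2+c_2R_{ab}R^{ab}+c_3R_{abcd}R^{abcd}$, with any values of the couplings, the first law holds on all non-extremal weakly isolated horizons with
$$S=\frac{1}{4G}\Big(1-\frac1\kappa\frac{\rd}{\rd v}\Big)\oint_{C_v}\big(1+2c_1R-2c_2R_{+-}-4c_3R_{+-+-}\big)\,\epsilon_C .$$

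iv) If $\varphi$ and its lift preserve the $e^i$ on $\Delta$, then $\beta_v(\delta_\varphi)=0$ and $J$ is simply minus the Noether charge.

\section{Discussion}
\label{s6}

The result of \cite{acs} rested on the requirement that the scalar field be constant along the generators. We have seen that this is one instance of a general condition, the alignment of the arguments of the Lagrangian. That condition does the work of the bifurcation surface in \cite{wald,jkm,iw}: it removes the unwanted terms from the symplectic potential and the Noether charge. As a result, the isolated horizon first law is now available for all the theories treated there, and for theories with an independent connection.

Result 2 has a different character. Under the standard conditions, a fourth order theory allows a symplectic flux through the horizon which is absent in general relativity, and allows the Wald entropy to change. By (\ref{sig2}), this flux is controlled by one block of the Hessian of the Lagrangian. In the cases (a)--(c) it is a total derivative, and can be absorbed in a covariant surface term of the symplectic structure. The entropy is then the Noether charge of $\ell$, rather than the Wald entropy.

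The analysis has the following limitations.
\begin{itemize}
\item The boundary conditions are imposed, not derived. In particular, alignment of the curvature takes the place of an energy condition, and it is what yields the zeroth law. Whether the field equations alone enforce that law is a separate question \cite{bbdk,gs}.
\item We have not constructed non-stationary, asymptotically flat solutions in each theory. The horizon identities are local to $\Delta$ and hold for whatever solutions exist.
\item We have assumed that the Lagrangian is gauge invariant, which excludes Chern-Simons terms.
\item Result 2 requires $\kappa\neq0$. Also, for horizons that are only weakly isolated, in theories outside (b) and (c), we have shown that $S$ is conserved but have not established a first law.
\end{itemize}
In this last case, (\ref{theta}), (\ref{bulk}) and (\ref{sig2}) still hold, and the only possible obstruction is the term $\oint h_{ij}M_{ij}{}^{kl}\,\partial_vY_{kl}\,\epsilon_C$. For four dimensional black holes of spherical topology only its trace part matters, and only terms involving the trace-free Ricci tensor can produce it. Whether it is a genuine obstruction on solutions remains open.

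\begin{thebibliography}{99}

\bibitem{afk} A. Ashtekar, S. Fairhurst and B. Krishnan, Phys. Rev. D {\bf 62}, 104025 (2000).

\bibitem{abl} A. Ashtekar, C. Beetle and J. Lewandowski, Phys. Rev. D {\bf 64}, 044016 (2001); Class. Quantum Grav. {\bf 19}, 1195 (2002).

\bibitem{acs} A. Ashtekar, A. Corichi and D. Sudarsky, Non-minimally coupled scalar fields and isolated horizons, Class. Quantum Grav. {\bf 20}, 3413 (2003), gr-qc/0305044.

\bibitem{wald} R. M. Wald, Phys. Rev. D {\bf 48}, R3427 (1993).

\bibitem{jkm} T. Jacobson, G. Kang and R. C. Myers, Phys. Rev. D {\bf 49}, 6587 (1994).

\bibitem{iw} V. Iyer and R. M. Wald, Phys. Rev. D {\bf 50}, 846 (1994).

\bibitem{klp} M. Korzy\'nski, J. Lewandowski and T. Paw\l owski, Class. Quantum Grav. {\bf 22}, 2001 (2005).

\bibitem{sm} S. Song and Y. Ma, Mechanics of isolated horizons in scalar-tensor theories, arXiv:2007.02516.

\bibitem{lb} T. Liko and I. Booth, Isolated horizons in higher-dimensional Einstein-Gauss-Bonnet gravity, arXiv:0705.1371.

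\bibitem{bn} N. Bodendorfer and Y. Neiman, The Wald entropy formula and loop quantum gravity, arXiv:1304.3025.

\bibitem{akkl} A. Ashtekar, N. Khera, M. Kolanowski and J. Lewandowski, arXiv:2111.07873; arXiv:2112.05608.

\bibitem{aps} A. Ashtekar, D. E. Paraizo and J. Shu, Thermodynamics of dynamical black holes beyond perturbation theory, arXiv:2604.00170.

\bibitem{jm} T. Jacobson and A. Mohd, Phys. Rev. D {\bf 92}, 124010 (2015).

\bibitem{prabhu} K. Prabhu, Class. Quantum Grav. {\bf 34}, 035011 (2017).

\bibitem{forms} The first law of black hole thermodynamics in arbitrary gravity and matter theories using differential forms, arXiv:2512.11196.

\bibitem{hwz} S. Hollands, R. M. Wald and V. G. Zhang, The entropy of dynamical black holes, arXiv:2402.00818.

\bibitem{vy} M. R. Visser and Z. Yan, Properties of dynamical black hole entropy, arXiv:2403.07140.

\bibitem{hehl} F. W. Hehl, J. D. McCrea, E. W. Mielke and Y. Ne'eman, Phys. Rep. {\bf 258}, 1 (1995).

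\bibitem{brown} J. D. Brown, Phys. Rev. D {\bf 52}, 7011 (1995).

\bibitem{mcpp} R. Milson, A. Coley, V. Pravda and A. Pravdov\'a, Alignment and algebraically special tensors in Lorentzian geometry, gr-qc/0401010.

\bibitem{cm} A. Coley and D. McNutt, Identification of black hole horizons using scalar curvature invariants, arXiv:1710.08773.

\bibitem{wall} A. C. Wall, A second law for higher curvature gravity, arXiv:1504.08040.

\bibitem{bbdk} S. Bhattacharyya, P. Biswas, A. Dinda and N. Kundu, The zeroth law of black hole thermodynamics in arbitrary higher derivative theories of gravity, arXiv:2205.01648.

\bibitem{hervik} S. Hervik, Class. Quantum Grav. {\bf 28}, 215009 (2011).

\bibitem{rendall} A. D. Rendall, Proc. R. Soc. Lond. A {\bf 427}, 221 (1990).

\bibitem{gs} R. Ghosh and S. Sarkar, How universal is the black hole zeroth law?, arXiv:2609.24648.

\end{thebibliography}

\end{document}
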